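# A gap below $2^k$ for valences in parallelohedral tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magazinov proved that at most $2^k$ tiles of a parallelohedral tiling meet at a face of codimension $k$. We prove that either the tiles meet exactly as in a cubic tiling, or their number is less than $(1-c_0/(k+1))2^k$, where $c_0>0$ is an absolute constant. Voronoi's conjecture is not assumed. The main tool is a rigidity theorem for large antipodal sets. It also improves the best known upper bounds for acute sets, strictly antipodal sets and centrally symmetric 2-neighborly polytopes.

## 1. Introduction

Let $P=-P\subset\mathbb R^d$ be a parallelohedron, and let $\{P+t:t\in\Lambda\}$ be its face-to-face lattice tiling. For a face $F$ of codimension $k\ge1$, put
$$D(F)=\{t\in\Lambda:F\subset P+t\},\qquad \nu(F)=|D(F)|.$$
The number $\nu(F)$ is the *valence* of $F$. Call $F$ *cubical* if both of the following hold:

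- $D(F)$ is the vertex set of a $k$-dimensional parallelepiped;
- near a relative interior point of $F$, the tiles coincide with the $2^k$ orthants cut out by $k$ hyperplanes containing $F$.

Let $A\subset\mathbb R^k$ be finite. A *witness* for an ordered pair $(a,b)$ of points of $A$ is an affine function $\varphi$ with
$$|\varphi|\le1\text{ on }A,\qquad \varphi(a)=1,\qquad\varphi(b)=-1.$$
The set $A$ is *antipodal* if every pair of distinct points has a witness. It is *strictly antipodal* if the witness can always be chosen with $|\varphi|<1$ on $A\setminus\{a,b\}$. Every *acute* set, that is, a set determining only acute angles, is strictly antipodal.

### Previous results

Danzer and Grünbaum [1] proved that an antipodal set in $\mathbb R^k$ has at most $2^k$ points, with equality only for the vertex set of a parallelepiped. Magazinov [7] associated an antipodal set with $F$ and obtained $\nu(F)\le2^k$.

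For $k\le3$, the local structure at $F$ was classified by Delaunay [2]; see also [8]. Parity arguments give more information whenever
$$\dim\operatorname{aff}D(F)\le k.\tag{$*$}$$
This inequality follows from Voronoi's conjecture, which is known for $d\le5$ [3]. In general $(*)$ is posed as an open problem in [7]. For general $k$ and $d$, I know of no earlier unconditional result excluding even $\nu(F)=2^k-1$.

There are acute sets of size $2^{k-1}+1$ in $\mathbb R^k$ [4]. The upper bound $2^k-1$ was recently improved by Gerencsér and Harangi [5] to
$$\Bigl(1-\frac{c}{k\log(k+1)}\Bigr)2^k,$$
through a stability analysis of the Danzer–Grünbaum packing. For strictly antipodal sets, the best general bound I know is $2^k-1$ [1, 4]. For centrally symmetric 2-neighborly $k$-polytopes it is $2^k-2$ vertices [6, 9].

### New results

Throughout, $c_0=10^{-15}$. The constant has not been optimized.

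**Theorem 1.** *Let $F$ be a face of codimension $k$ in a parallelohedral tiling of any dimension. Then either $F$ is cubical, and so $\nu(F)=2^k$, or*
$$\nu(F)<\Bigl(1-\frac{c_0}{k+1}\Bigr)2^k .$$

Thus an interval of length of order $2^k/k$ just below $2^k$ contains no valences. Moreover, $(*)$ holds for every face of valence at least $(1-c_0/(k+1))2^k$.

Antipodal sets themselves have no such gap, since every subset of the vertices of a cube is antipodal. We show instead that a large antipodal set must satisfy many *exact* coplanarity relations.

**Theorem 2.** *Let $A\subset\mathbb R^k$ be antipodal with $|A|\ge(1-c_0/(k+1))2^k$. Then there are affine functions $\varphi_1,\dots,\varphi_k$, with linearly independent linear parts, such that for every $j$:*

1. *$\varphi_j$ is the unique witness of some pair of points of $A$;*
2. *$|\varphi_j|=1$ at no fewer than $\frac34\,2^k$ points of $A$.*

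**Corollary 3.**

1. *For $k\ge2$, every strictly antipodal set in $\mathbb R^k$, and hence every acute set, has fewer than $(1-c_0/(k+1))2^k$ points.*
2. *For $k\ge3$, every centrally symmetric 2-neighborly $k$-polytope has fewer than $(1-c_0/k)2^k$ vertices.*

Part 1 removes the logarithm from the bound of [5] and extends it to all strictly antipodal sets.

Because $c_0$ is small, these gains concern large $k$: Theorem 1 excludes $2^k-1$ from $k=56$ on. I do not claim that the order $2^k/k$ of the gap is optimal; see Section 6.

### Method

We start from the packing of Danzer and Grünbaum [1]. When this packing is nearly perfect, we find many pairs of points with nearly equal differences (Section 3). A contraction inequality then forces all these pairs to have exactly the same witness (Section 4). In a tiling, the resulting hyperplanes generate a full cube (Section 5).

Theorem 2 will follow from its centrally symmetric version. Note that if $A=-A$, every witness is linear.

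**Theorem 4.** *Let $n\ge2$, and let $A=-A\subset\mathbb R^n$ be antipodal with $|A|\ge(1-c_0/n)2^n$. For every $u\ne0$ there is a linear functional $\varphi$ such that:*

1. *$\varphi(u)\neq0$;*
2. *$\varphi$ is the unique witness of some pair of points of $A$;*
3. *$|\varphi|=1$ at no fewer than $\frac34\,2^n$ points of $A$.*

## 2. The packing and two lemmas

In Sections 2 and 3, $A$ is as in Theorem 4. Since $|A|>2^{n-1}$, the Danzer–Grünbaum bound shows that $K=\operatorname{conv}A$ is $n$-dimensional. Scale so that $\operatorname{vol}K=1$. Let $\|\cdot\|$ be the norm with unit ball $K$, and let $|\cdot|$ be the Euclidean norm. Antipodality gives $\|a\|=1$ and $\|a-b\|=2$ for distinct $a,b\in A$.

The *pieces* $K+a$, $a\in A$, lie in $2K$ and contain $0$. A witness for $(a,b)$ is nonnegative on $K+a$ and nonpositive on $K+b$. Hence the pieces, and even the cones they generate, have pairwise disjoint interiors. Write
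$$|A|=(1-\varepsilon)2^n,\qquad 0\le n\varepsilon\le10^{-15}.$$
The uncovered part of $2K$ has volume $\varepsilon2^n$. Fix the parameters
$$\gamma=\theta=10^{-3},\qquad\kappa=10^{-5},\qquad\tau=2\gamma/n .$$

For a facet $G$ of $K$, let $\ell_G$ be the linear functional equal to $1$ on $G$. For $y$ in the relative interior of $G$, put $\ell_y=\ell_G$. Let $\mu$ be the measure on $\partial K$ which, on each facet $G$, is surface measure multiplied by $\operatorname{dist}(0,\operatorname{aff}G)$. Lower-dimensional faces are $\mu$-null and will be ignored. The measure $\mu$ is symmetric, $\ell_{-y}=-\ell_y$, and $|\ell_y(v)|\le\|v\|$.

Write $t_+=\max(t,0)$. By Cauchy's projection formula,
$$N(v):=\int\ell_y(v)_+\,d\mu(y)=\frac12\int|\ell_y(v)|\,d\mu(y)=|v|\operatorname{vol}_{n-1}(K|v^\perp),\tag{1}$$
where $K|v^\perp$ is the orthogonal projection of $K$. Chords of $K$ parallel to $v$ have length at most $2|v|/\|v\|$, and $\operatorname{vol}K=1$. Therefore
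$$\|v\|\le2N(v).\tag{2}$$

We use the following fact twice. Let $h:[0,\infty)\to[0,\infty)$ be nonincreasing and log-concave, and suppose $h(t)\le q\,h(0)$ with $t>0$ and $q<1$. Then $h(jt)\le q^jh(0)$ for all integers $j\ge0$, so
$$\int_0^\infty h\le\frac{t\,h(0)}{1-q}.\tag{3}$$

The first lemma says that a large subset of $A$ is not thin in any direction.

**Lemma 5.** *Let $A'\subset A$ with $|A'|\ge\frac34\,2^n$. If a linear functional $\xi$ satisfies $|\xi|\le\Delta$ on $A'$, then*
$$|\xi(v)|\le6\Delta\,N(v)\qquad\text{for all }v.$$
*In particular, $A'$ spans $\mathbb R^n$.*

*Proof.* We may assume $\xi\ne0$ and, by continuity, $\Delta>0$. Put
$$\rho(t)=|\xi|^{-1}\operatorname{vol}_{n-1}(\operatorname{int}K\cap\{\xi=t\}).$$
This is an even probability density. It is log-concave by the Brunn–Minkowski inequality, and hence nonincreasing on $[0,\infty)$.

Intersect the interiors of the pieces with the hyperplane $\xi=0$. This gives
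$$|A'|\,\rho(\Delta)\le\sum_{a\in A'}\rho(\xi(a))\le2^{n-1}\rho(0).$$
Thus $\rho(\Delta)\le\frac23\rho(0)$, and (3) yields $1\le6\Delta\rho(0)$.

The projection of $K$ onto $v^\perp$ contains the projection of $K\cap\{\xi=0\}$. By (1), $N(v)\ge\rho(0)|\xi(v)|$. The claim follows. ∎

The second lemma says that facet functionals are nearly $\pm1$ on $A$, outside exceptional sets that are small in every direction. For $a\in A$, define
$$s_a(y)=1-|\ell_y(a)|\ge0,\qquad R_a=\{y\in\partial K:\ y+\tau a\in K\ \text{ or }\ y-\tau a\in K\}.$$
Note that $s_{-a}=s_a$ and $R_{-a}=R_a$.

**Lemma 6.** *For every $a\in A$ and every $v\in\mathbb R^n$,*
$$\int_{\partial K\setminus R_a}\ell_y(v)_+\,d\mu(y)\le\gamma N(v).\tag{4}$$
*Moreover,*
$$2^{1-n}\sum_{a\in A}\int_{R_a}s_a\,d\mu\le\frac{8\varepsilon}{\tau}\le4\cdot10^{-12}.\tag{5}$$

*Proof.* The polytope $K'=K\cap(K+\tau a)$ is defined by the inequalities
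$$\ell_G\le\min\{1,\,1+\tau\ell_G(a)\},$$
one for each facet $G$ of $K$. Suppose the inequality for $G$ defines a facet $G'$ of $K'$. If $\ell_G(a)\ge0$, then $G'\subset G$, and each $y\in G'$ satisfies $y-\tau a\in K$. If $\ell_G(a)<0$, then $G'-\tau a\subset G$, and each $y\in G'-\tau a$ satisfies $y+\tau a\in K$.

In both cases $G'$ is a translate of a subset of $G\cap R_a$. Cauchy's formula for $K'$ therefore gives
$$\int_{R_a}\ell_y(v)_+\,d\mu\ge|v|\operatorname{vol}_{n-1}(K'|v^\perp).$$
Since $\pm a\in K$, we have $K'\supset(1-\frac\tau2)K+\frac\tau2a$. So the right side is at least $(1-\frac\tau2)^{n-1}N(v)\ge(1-\gamma)N(v)$. This proves (4).

For (5), let $E_a=\{y\in\partial K:y+\tau a\in K\}$. For $y\in E_a$,
$$\|y+a\|\le\|y+\tau a\|+(1-\tau)\le2-\tau.$$
Consider
$$Z_a=\{r(y+a):\ y\in E_a,\ \ \ell_y(a)>-1,\ \ 1<r\le(1-\tau/2)^{-1}\}.$$
This set lies in $2K$ and in the cone generated by $K+a$, but outside $K+a$. Up to null sets, the $Z_a$ are therefore pairwise disjoint subsets of the uncovered part of $2K$.

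The parametrization of $Z_a$ is injective, with volume element $r^{n-1}(1+\ell_y(a))\,dr\,d\mu(y)$. Also $R_a=E_a\cup(-E_a)$, and $s_a$ is even. Hence
$$\operatorname{vol}Z_a\ge\frac\tau2\int_{E_a}s_a\,d\mu\ge\frac\tau4\int_{R_a}s_a\,d\mu .$$
Now use $\sum_a\operatorname{vol}Z_a\le\varepsilon2^n$ and $8\varepsilon/\tau=4n\varepsilon/\gamma$. ∎

## 3. Many nearly equal differences

**Proposition 7.** *For every $u\neq0$, there are a set $T\subset A$ and points $a_b\in A\setminus\{b\}$, $b\in T$, such that:*

1. *$|T\cup(-T)|\ge\frac34\,2^n$;*
2. *for each $b\in T$, some line parallel to $u$ meets the interiors of both $K+b$ and $K+a_b$;*
3. *the vectors $e_b=a_b-b$ satisfy $N(e_b-e_c)\le0.15$ for all $b,c\in T$.*

*Proof.* Scale $u$ so that $N(u)=1$. Then $\|u\|\le2$ by (2). Regard $u$ as pointing upward, and put
$$U=\{x\in\partial K:\ell_x(u)>0\},\qquad d\omega(x)=\ell_x(u)\,d\mu(x)\quad\text{on }U.$$
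Then $\omega$ is a probability measure.

Let $L(x)=\max\{t:x-tu\in K\}$. The map $(x,t)\mapsto x-tu$, for $0\le t\le L(x)$, carries $\omega\times dt$ to volume on $K$. Thus $h(t)=\omega\{L\ge t\}$ satisfies $h(0)=1$ and $\int_0^\infty h=1$. Chord length is concave on $K|u^\perp$, so $h$ is log-concave by Brunn–Minkowski. By (3), the set $U_\theta=\{x\in U:L(x)\ge\theta\}$ satisfies
$$\omega(U_\theta)\ge1-\theta.\tag{6}$$

**Step 1: contacts.** Normalize the translation-invariant measure on lines parallel to $u$ so that the lines meeting $K$ have measure $1$. Discard the null set of lines that meet a face of dimension at most $n-2$ of some piece. On each remaining line, the pieces cut out nonoverlapping segments, each passing through the interior of its piece.

Call $(b,x)\in A\times U$ a *contact* if the segment of $K+b$ with upper endpoint $b+x$ is not the highest segment on its line. The next segment then belongs to some piece $K+a$ and has lower endpoint $a-x'$, with $x'\in U$. If the gap between the two segments is $gu$, where $g\ge0$, then
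$$e:=a-b=x+x'+gu.\tag{7}$$

Give $A\times U$ the measure $m=2^{1-n}(\text{counting measure}\times\omega)$. Its total mass is $2-2\varepsilon$. The lines meeting $2K$ have measure $2^{n-1}$, and each carries at most one highest segment. The gaps lie in the uncovered part of $2K$. Hence the set $\Omega$ of contacts satisfies
$$m(\Omega)\ge1-2\varepsilon,\qquad\int_\Omega g\,dm\le2\varepsilon.\tag{8}$$
Reflection in the origin preserves the packing. It induces an $m$-preserving involution $(b,x)\mapsto(-a,x')$ of $\Omega$.

**Step 2: cap estimates.** For $y\in\partial K$, let
$$V_y(r)=\operatorname{vol}\{z\in K:\ell_y(z)\ge1-r\}.$$
The distribution of $\ell_y$ on $K$ is supported in $[-1,1]$. Its density is even and nonincreasing on $[0,1]$. So $V_y(r)\le r/2$ for $0\le r\le1$, and $V_y(r)\le r$ for all $r\ge0$. Considering the segments $x-[0,\theta]u$ gives, for $t\ge0$,
$$\omega\{x\in U_\theta:1-\ell_y(x)\le t\}\le\theta^{-1}V_y\bigl(t+\theta\ell_y(u)_+\bigr).\tag{9}$$

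For $x\in U$ and $b\in A$, define
$$\begin{aligned}
S(x)&=\{y\in\partial K:\ 1-\ell_y(x)\le\kappa\,\ell_y(u)_+\},\\
B(b,x)&=\{y\in R_b:\ \kappa\,\ell_y(u)_+<4s_b(y)\ \text{ and }\ 1-\ell_y(x)\le4s_b(y)\},\\
\beta(b,x)&=\int_{R_b}s_b\,d\mu+2\mu(B(b,x)).
\end{aligned}$$
Apply (9) with $t=\kappa\ell_y(u)_+$, noting that $(\kappa+\theta)\ell_y(u)_+\le1$. Integrating over $y$ gives
$$\int_{U_\theta}2\mu(S(x))\,d\omega(x)\le\frac{\kappa+\theta}{\theta}N(u)=1.01.\tag{10}$$
Applying (9) with $t=4s_b(y)$ gives
$$\omega\{x\in U_\theta:y\in B(b,x)\}\le4(\theta^{-1}+\kappa^{-1})\,s_b(y).$$
By Fubini's theorem and (5),
$$\int_{A\times U_\theta}\beta\,dm\le\bigl(1+8(\theta^{-1}+\kappa^{-1})\bigr)\cdot4\cdot10^{-12}<3.6\cdot10^{-6}.\tag{11}$$

**Step 3: choice of $x$.** Call $(b,x)$ *regular* if $x\in U_\theta\cap R_b$ and $\beta(b,x)\le0.004$. By (6), (4) with $v=u$, and (11), the irregular pairs have measure at most
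$$2\theta+2\gamma+0.0009=0.0049.$$
Call a contact $(b,x)$ *good* if both $(b,x)$ and $(-a,x')$ are regular and $g<\frac12\min(\kappa,\tau)$. By (8) and the involution, the good contacts have measure at least
$$1-2\varepsilon-2\cdot0.0049-\frac{4\varepsilon}{\min(\kappa,\tau)}\ge0.99.\tag{12}$$

Let $T_x=\{b:(b,x)\text{ is a good contact}\}$. We claim that $T_x\cap(-T_x)=\varnothing$. Take $b\in T_x$, and let $\varphi$ be a witness for the corresponding pair $(a,b)$. By (7),
$$2=\varphi(e)\le\varphi(x)+1+2g,$$
so $\varphi(x)>1-\tau$. Hence $\varphi(x-\tau b)>1$, and $x-\tau b\notin K$. If also $-b\in T_x$, then likewise $x+\tau b\notin K$. This contradicts $x\in R_b$ and proves the claim.

Consequently $p(x)=2^{1-n}|T_x|$ is at most $1$. By (12), $\int p\,d\omega\ge0.99$. So the set $\{p\ge3/4\}$, which lies in $U_\theta$, has $\omega$-measure at least $0.96$. Since $1.01/0.96<1.053$, inequality (10) provides a point $x$ with
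$$p(x)\ge\tfrac34,\qquad2\mu(S(x))\le1.053.\tag{13}$$
Fix this $x$. Let $T=T_x$, and let $a_b$ be the point $a$ belonging to the contact $(b,x)$. Assertions 1 and 2 hold.

**Step 4: $x$ almost determines $e$.** Fix $b\in T$, with $a,x',g,e$ as in (7). We claim that every $y\in(R_a\cap R_b)\setminus S(x)$ satisfies
$$\ell_y(e)\le s_a(y)+s_b(y)\qquad\text{or}\qquad y\in B(b,x)\cup B(-a,x').\tag{14}$$

Write $\ell=\ell_y$, and suppress $y$ in $s_a$ and $s_b$. If $\ell(b)\ge0$, then $\ell(e)\le1-\ell(b)=s_b$. If $\ell(a)\le0$, then $\ell(e)\le\ell(a)+1=s_a$.

In the remaining case, $\ell(e)=2-s_a-s_b$. Put $s=\max(s_a,s_b)$. By (7),
$$(1-\ell(x))+(1-\ell(x'))=s_a+s_b+g\ell(u)\le2s+\tfrac\kappa2\ell(u)_+.$$
Both terms on the left are nonnegative. The first exceeds $\kappa\ell(u)_+$, because $y\notin S(x)$. Hence $\kappa\ell(u)_+<4s$, and both terms are at most $4s$. Thus $y\in B(b,x)$ if $s=s_b$, and $y\in B(-a,x')$ if $s=s_a$. This proves (14).

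Put
$$\eta=\int_{\partial K\setminus S(x)}\ell_y(e)_+\,d\mu(y).$$
We have $\ell_y(e)\le2$ everywhere. Using (14) on $R_a\cap R_b$ and (4) outside it, we get
$$\eta\le\beta(b,x)+\beta(-a,x')+2\gamma N(e)\le0.008+0.002\,N(e).$$
Also $N(e)\le2\mu(S(x))+\eta$. With (13), these inequalities give $N(e)\le1.1$ and then $\eta\le0.011$. On the other hand, $N(e)\ge\|e\|/2=1$ by (2). Therefore
$$\int\bigl|\ell_y(e)_+-2\cdot\mathbf 1_{S(x)}(y)\bigr|\,d\mu(y)=2\mu(S(x))-N(e)+2\eta\le0.075.\tag{15}$$

The set $S(x)$ does not depend on $b$. By the symmetry $y\mapsto-y$ and (15), for all $b,c\in T$,
$$N(e_b-e_c)=\frac12\int|\ell_y(e_b)-\ell_y(e_c)|\,d\mu=\int\bigl|\ell_y(e_b)_+-\ell_y(e_c)_+\bigr|\,d\mu\le0.15.$$
This is assertion 3. ∎

## 4. From approximate to exact

**Proof of Theorem 4.** Take $T$, $a_b$ and $e_b$ from Proposition 7. For each $b\in T$, choose an *arbitrary* witness $\varphi_b$ for $(a_b,b)$. For $b,c\in T$, put
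$$\delta(b,c)=2-\varphi_b(e_c)=\bigl(1-\varphi_b(a_c)\bigr)+\bigl(1+\varphi_b(c)\bigr),$$
and let $\Delta=\max_{b,c}\delta(b,c)$. Both summands are nonnegative, so
$$-1\le\varphi_b(c)\le-1+\Delta\qquad(b,c\in T).\tag{16}$$
It follows that $|\varphi_c-\varphi_b|\le\Delta$ on $T\cup(-T)$. Lemma 5 now gives
$$\delta(b,c)+\delta(c,b)=(\varphi_c-\varphi_b)(e_c-e_b)\le6\Delta\,N(e_c-e_b)\le0.9\,\Delta.$$
Hence $\Delta\le0.9\Delta$, so $\Delta=0$.

By (16), every $\varphi_b$ equals $-1$ on all of $T$. Since $T$ spans $\mathbb R^n$, only one linear functional $\varphi$ has this property. The witnesses were chosen arbitrarily, so $\varphi$ is the unique witness of each pair $(a_b,b)$.

We have $|\varphi|=1$ on $T\cup(-T)$. Finally, $\varphi$ is positive on $\operatorname{int}(K+a_b)$ and negative on $\operatorname{int}(K+b)$. A line parallel to $u$ meets both sets, so $\varphi(u)\ne0$. ∎

**Proof of Theorem 2.** Use the standard symmetric lift
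$$\widetilde A=\{\pm(a,1):a\in A\}\subset\mathbb R^{k+1}.$$
Affine functions $\varphi$ on $\mathbb R^k$ correspond bijectively to linear functionals $\widetilde\varphi$ on $\mathbb R^{k+1}$, through $\widetilde\varphi(z,1)=\varphi(z)$. Moreover, $|\varphi|\le1$ on $A$ if and only if $|\widetilde\varphi|\le1$ on $\widetilde A$.

So pairs within one layer of $\widetilde A$ have witnesses. Pairs in different layers are witnessed by plus or minus the last coordinate. Thus $\widetilde A$ satisfies the hypotheses of Theorem 4 with $n=k+1$.

Given $0\ne u\in\mathbb R^k$, apply Theorem 4 to $(u,0)$. The resulting functional $\widetilde\varphi$ is not a multiple of the last coordinate. By uniqueness, the pair $(p,q)$ that it witnesses lies in one layer. The pair $(-q,-p)$ has the same witnesses, so we may take that layer to be the upper one.

Then $\varphi$ satisfies conditions 1 and 2 of Theorem 2, and its linear part does not vanish at $u$. Repeat $k$ times, each time choosing $u$ in the common kernel of the linear parts already found. ∎

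**Proof of Corollary 3.** In a strictly antipodal set, every pair has a witness with absolute value $1$ at only two points of the set. For $k\ge2$ we have $\frac34\,2^k>2$, so the conclusion of Theorem 2 cannot hold. This proves part 1.

Let $A=-A$ be the vertex set of a centrally symmetric 2-neighborly polytope. By definition, $[a,-b]$ is an edge whenever $b\ne\pm a$, and it is a vertex when $b=-a$. A functional exposing this face, normalized to equal $1$ on it, is a witness for $(a,b)$. It has absolute value $1$ at no more than four points of $A$. For $k\ge3$ we have $\frac34\,2^k>4$, so part 2 follows from Theorem 4. ∎

## 5. Proof of Theorem 1

We first give a criterion for an antipodal set to be a full cube.

**Lemma 8.** *Let $A\subset[-1,1]^k$ be antipodal with $|A|>(1-\frac1{k+1})2^k$. Suppose that for every $j$:*

- *at least $\frac34\,2^k$ points $a\in A$ have $|a_j|=1$;*
- *changing the sign of the $j$-th coordinate of any such point gives a point of $A$.*

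*Then $A=\{-1,1\}^k$.*

*Proof.* Let $\xi=(\xi_1,\dots,\xi_k)$ be the linear part of any witness. For $c\in A$, let $I(c)=\{i:|c_i|=1\}$. All sign changes of $c$ in the coordinates $I(c)$ belong to $A$, so
$$\sum_{i\in I(c)}|\xi_i|\le1.$$
Fix $j$, and average this inequality over the points $c$ with $j\in I(c)$. There are at least $\frac34\,2^k$ such points. Since $|A|\le2^k$, each $i$ is absent from $I(c)$ for at most $\frac14\,2^k$ of them. Hence
$$|\xi_j|+\frac23\sum_{i\ne j}|\xi_i|\le1.\tag{17}$$

Assign to each point of $A$ its sign vector, counting $0$ as positive. Suppose that the sign vectors of distinct $a,b\in A$ agree outside coordinate $j$. Then $|a_i-b_i|\le1$ for $i\ne j$. For a witness of $(a,b)$, inequality (17) gives
$$2=\xi(a-b)\le|\xi_j|\,|a_j-b_j|+\tfrac32(1-|\xi_j|).$$
The right side is a convex combination of $|a_j-b_j|\le2$ and $\frac32$. Therefore $|a_j-b_j|=2$.

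In particular, distinct points have distinct sign vectors, so fewer than $2^k/(k+1)$ sign vectors are missing. Hence some sign vector occurs together with all $k$ of its neighbors. By the previous paragraph, the corresponding point has $|a_j|=1$ for every $j$. Sign changes now give $\{-1,1\}^k\subset A$, and equality follows from $|A|\le2^k$. ∎

**Proof of Theorem 1.** Write $D=D(F)$, and suppose that $|D|\ge(1-c_0/(k+1))2^k$. Let $\pi:\mathbb R^d\to\mathbb R^k$ be a linear surjection whose kernel is the direction space of $F$.

*The antipodal set.* We follow the reduction in [7], keeping track of the witnesses. Let $s,t\in D$ be distinct. For every $z\in F$, both $s-z$ and $z-t$ lie in $P$. Hence $(s-t)/2\in P$. This point is on $\partial P$, because tiles do not overlap.

Let $\lambda$ be any linear functional with $\lambda\le1$ on $P$ and $\lambda((s-t)/2)=1$. Then
$$\lambda(s-z)=\lambda(z-t)=1\qquad\text{for all }z\in F.$$
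So $\lambda$ is constant on $F$, and $\varphi(\pi w)=\lambda(w-z)$ defines an affine function on $\mathbb R^k$ that does not depend on $z\in F$. It is a witness for $(\pi s,\pi t)$ in $A=\pi(D)$.

Thus $\pi$ is injective on $D$, and $A$ is antipodal. Different choices of $\lambda$ give different witnesses.

*Facets.* Apply Theorem 2 to $A$. Let $\varphi_j$ be the unique witness of $(\pi s_j,\pi t_j)$, and put $e_j=s_j-t_j$. By the preceding paragraph, $P$ has a unique supporting hyperplane $\{\lambda_j=1\}$ at $e_j/2$, and
$$\varphi_j(\pi w)=\lambda_j(w-z)\qquad(z\in F).$$
So $e_j/2$ lies in the relative interior of the facet $G_j=P\cap\{\lambda_j=1\}$. Since the tiling is face-to-face, $P\cap(P+e_j)$ is a proper face of $P$. It contains $e_j/2$, so it equals $G_j$.

Let $t\in D$. If $\varphi_j(\pi t)=-1$, then $F-t\subset G_j\subset P+e_j$. If $\varphi_j(\pi t)=1$, then $t-F\subset G_j\subset P+e_j$. Using $P=-P$, we obtain
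$$\varphi_j(\pi t)=\pm1\quad\Longrightarrow\quad t\mp e_j\in D.\tag{18}$$

*Biorthogonality.* Let $i\ne j$. By (18), the points of $D$ with $|\varphi_j\circ\pi|=1$ split into at least $\frac38\,2^k$ disjoint pairs $\{t,t+e_j\}$. At most $\frac14\,2^k$ points of $D$ have $|\varphi_i\circ\pi|\ne1$. So some pair avoids all of these points, which gives $\lambda_i(e_j)\in\{0,\pm2\}$.

The value $\pm2$ would make $\{\pm\lambda_i=1\}$ a supporting hyperplane of $P$ at $e_j/2$. Then $\lambda_i=\pm\lambda_j$, contrary to linear independence. Hence $\lambda_i(e_j)=0$ for $i\neq j$, while $\lambda_j(e_j)=2$.

*Conclusion.* Use $\varphi_1,\dots,\varphi_k$ as affine coordinates on $\mathbb R^k$. Then $A\subset[-1,1]^k$, and the move (18) changes only the sign of the $j$-th coordinate. By Lemma 8, $A=\{-1,1\}^k$. If $t_0\in D$ corresponds to $(-1,\dots,-1)$, then (18) gives
$$D=\Bigl\{t_0+\sum_{j\in J}e_j:\ J\subset\{1,\dots,k\}\Bigr\}.$$
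The $e_j$ are linearly independent by biorthogonality. So $D$ is the vertex set of a $k$-dimensional parallelepiped.

For $t\in D$ and $w\in P+t$, we have $|\varphi_j(\pi w)-\varphi_j(\pi t)|\le1$. Hence each of these $2^k$ tiles lies in its own closed orthant of the hyperplanes $\{\varphi_j\circ\pi=0\}$. The tiles cover a neighborhood of any relative interior point of $F$, so near such a point each fills its orthant. Thus $F$ is cubical. ∎

## 6. How large can the gap be?

For $k\ge2$, the product of a hexagonal tiling and a $(k-2)$-dimensional cubic tiling has vertices of valence $\frac34\,2^k$. So the factor $1-c_0/(k+1)$ in Theorem 1 cannot be lowered below $\frac34$. The following elementary refinement of the classical parity argument shows that $\frac34$ is the correct value under hypothesis $(*)$.

**Proposition 9.** *If $\dim\operatorname{aff}D(F)\le k$, then $\nu(F)=2^k$ or $\nu(F)\le\frac34\,2^k$.*

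*Proof.* We use two classical facts recalled in [7]. First, the points of $D=D(F)$ are distinct modulo $2\Lambda$. Second, a face of codimension two lies either in three tiles that pairwise share facets, or in four tiles separated by two crossing hyperplanes.

Suppose all codimension-two faces containing $F$ are of the second kind. In the fan formed by the tiles transversally to $F$, every wall then continues in its own hyperplane across each of its facets. So the fan is cut out by a hyperplane arrangement. Its cones are pointed, so the arrangement contains $k$ independent hyperplanes. Hence $\nu(F)\ge2^k$, and equality holds.

Otherwise, $D-D$ contains facet vectors $e$, $e'$ and $e-e'$, meaning differences of centers of tiles that share a facet. The vectors $e$ and $e'$ are linearly independent.

If $f$ is a facet vector and $v\in D-D$ satisfies $v\equiv f\pmod{2\Lambda}$, then $v=\pm f$. Indeed, $v/2\in P$, so $f/2$ lies in the tile $P+(f-v)/2$. But the only tiles containing $f/2$ are $P$ and $P+f$.

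Translate so that $0\in D$, and let $\Lambda'$ be the lattice generated by $D$. Its rank is at most $k$. The classes of $0,e,e',e-e'$ form a subgroup of order four in $\Lambda'/2\Lambda'$. Four points of $D$ in one coset of this subgroup would have all their differences in $\{\pm e,\pm e',\pm(e-e')\}$. This is impossible, since the triangular lattice has no four pairwise adjacent points. There are at most $2^{k-2}$ cosets, so $\nu(F)\le3\cdot2^{k-2}$. ∎

Whether Proposition 9 holds without $(*)$ remains open. A counterexample would disprove Voronoi's conjecture.
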